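# Ergodicity of Nevanlinna functions with unbounded singular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen proved that a Nevanlinna function is ergodic if some of its asymptotic values accumulate on compact repellers and all the others are prepoles. We show that one asymptotic value with bounded orbit suffices, provided the Julia set is the sphere and the singular orbits avoid the tracts. The other singular orbits may be unbounded and may escape at any speed. We also find a sharp threshold. If all $N$ asymptotic values are finite and escape like $k^\alpha$, then the function is ergodic, but it is recurrent if and only if $\alpha\le 2e/N$. Slightly faster escape destroys ergodicity. All these rates occur for every $N\ge2$.

## 1. Introduction

A *Nevanlinna function* is a meromorphic function $f$ on $\mathbb C$ whose Schwarzian derivative is a polynomial of degree $N-2\ge0$. It has no critical points. It has $N$ logarithmic tracts, with asymptotic values $v_1,\dots,v_N\in\widehat{\mathbb C}$, not necessarily distinct. Let $P$ be the closure in $\widehat{\mathbb C}$ of the union of their orbits. We count $\infty$ as a prepole. The countable set of prepoles is ignored in statements about measure.

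The map $f$ is *ergodic* if every measurable set $Y=f^{-1}(Y)$ has zero or full Lebesgue measure. It is *recurrent* if every set of positive measure is visited infinitely often by almost every orbit. Recurrence implies ergodicity. A *compact repeller* is a compact forward invariant subset of $\mathbb C$ on which some iterate is uniformly expanding.

### Previous results

Suppose that each $v_j$ is a prepole or has a compact repeller as its $\omega$-limit set. Let $K$ be the number of prepoles among the $v_j$.

* If $K=0$, then $f$ is ergodic (Keen and Kotus [KK]).
* If $0<K<N$, then $f$ is ergodic. This is the Main Theorem of Chen, Jiang and Keen [CJK1].
* If $K=N$, then $f$ is not ergodic and almost every orbit tends to $P$ (Skorulski [Sk] for the tangent family, and [CJK2] in general).

The case of infinite unbounded singular orbits is posed as open in [CJK2].

Related results are known for other families. Lyubich [Ly] proved that $e^z$ is not ergodic. Hemke [He] proved non-recurrence for classes of maps whose asymptotic values escape at iterated exponential speed. Cui and Wang [CW] constructed ergodic exponential maps with escaping singular value, by a perturbation argument that gives no rate. Cui, Huang and Wang [CHW, Questions 1 and 2] ask, for exponential maps, which escape speed is optimal for non-recurrence, and whether an escaping map can be ergodic but not recurrent.

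### New results

Call $f$ **admissible** if $J(f)=\widehat{\mathbb C}$ and the orbits of the $v_j$ avoid the tracts over sufficiently small discs about the $v_j$. The second condition is the strong non-recurrence of Rempe and van Strien [RvS], imposed also at $\infty$. It allows unbounded singular orbits.

**Proposition 1.** *A Nevanlinna function is admissible in each of the following cases.*

1. *Each $v_j$ is a prepole or has a compact repeller as its $\omega$-limit set.*
2. *All $v_j$ are finite, and each is a prepole, has a compact repeller as its $\omega$-limit set, or tends to $\infty$ under iteration.*

In Theorems A–C, $f$ is admissible and asymptotic relations refer to large $k$.

**Theorem A.** *Suppose that one asymptotic value $v$ is not a prepole and satisfies*
$$\sum_{k<n}\log^+|f^k(v)|=O(n),$$
*as it does when its orbit is bounded. Then $f$ is recurrent, and hence ergodic.*

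With Proposition 1(1), this contains the Main Theorem of [CJK1]. With Proposition 1(2), it allows any of the other $N-1$ asymptotic values to escape at an arbitrary speed.

**Theorem B (the threshold for recurrence).**

(a) *If no $v_j$ is a prepole and $|f^k(v_j)|=O(k^{2e/N})$ for all $j$, then $f$ is recurrent. Here $e=2.718\ldots$*

(b) *Let $\alpha>2e/N$. If each $v_j$ is a prepole or satisfies $|f^k(v_j)|\ge k^\alpha$ for large $k$, then almost every orbit tends to $P$, and $f$ is not recurrent.*

**Theorem C (ergodicity beyond the threshold).**

(a) *If $|f^k(v_j)|\asymp k^\alpha$ for some $\alpha>0$ and all $j$, then $f$ is ergodic.*

(b) *If $\log|f^k(v_j)|\asymp(\log k)^\beta$ for some $\beta>1$ and all $j$, then $f$ is not ergodic.*

(c) *If at least one $v_j$ is a prepole, and those that are not satisfy $\log|f^k(v_j)|\asymp\log k$, then $f$ is not ergodic.*

Part (c) contains the non-ergodicity theorem of [CJK2]. It also shows that the compact repellers in [CJK1] cannot be replaced by orbits of growth $O(k^\varepsilon)$, however small $\varepsilon>0$ is.

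**Theorem D (all rates occur).** *For every $N\ge2$ and every sequence $R_k\ge1$ there is an admissible $f$ with $N$ tracts such that $|f^k(v_j)|\asymp R_k$ for all $j$. For $N=2$ one can take $f=\lambda\tan z$. In the family $a\tan z+b$, each of the two asymptotic values can independently be given such a rate or be made a prepole.*

In particular, some maps $\lambda\tan z$ with escaping asymptotic values are ergodic but not recurrent. So we answer the analogues of both questions of [CHW] for the tangent family. Escaping exponential maps are not admissible, and we make no claim about them.

The proofs compare the successive deep visits of an orbit to the tracts with a Markov chain. The comparison develops Lyubich's method of tiling tracts [Ly]. We analyse the chain with Lyapunov functions, in the manner of Foster and Lamperti. Informally, when $|f^k(v_j)|\asymp k^\alpha$, each step multiplies the logarithm of the depth by $\alpha NU/2$, with $U$ uniform on $[0,1]$. The threshold comes from $\mathbb E\log U=-1$.

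## 2. Preliminaries

Put $\rho=N/2\ge1$. We write $B(w,\delta)$ for spherical discs and $\|\cdot\|$ for norms of derivatives in the spherical metric. Positive constants $c,C$ may change from line to line.

### Tracts

Let $\mu_j(z)=z-v_j$ if $v_j\ne\infty$, and $\mu_j(z)=1/z$ otherwise. For small $r$, the discs $D_j=\{|\mu_j|<r\}$ are pairwise equal or disjoint. Every component of their preimage is mapped conformally, except for the $N$ tracts $T_j$. There are conformal isomorphisms
$$\Phi_j:T_j\to\{\operatorname{Re}\zeta>t_0\},\qquad t_0=\log(1/r),\qquad \mu_j\circ f=e^{-\Phi_j}.$$
The set $T=\bigcup T_j$ leaves every compact subset of $\mathbb C$ as $r\to0$. We assume $0\notin T$. The *depth* is the function $d=\operatorname{Re}\Phi_j$ on $T_j$, with $d=0$ outside $T$.

We use the classical asymptotic integration of the Schwarzian equation ([Hi, Ch. 5]; see also [CJK1, §2]). There are $N$ equally spaced directions $\theta_j$ such that, on the sector $S_j=\{|z|>R,\ |\arg z-\theta_j|<3\pi/(2N)\}$,
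$$f=M_j(e^{iZ_j}),\qquad Z_j(z)\sim a(e^{-i\theta_j}z)^\rho,\qquad Z_j'(z)\sim\rho Z_j(z)/z. \tag{1}$$
Here $a>0$, the map $Z_j$ is univalent, and $e^{iZ_j}$ is the quotient of the two principal solutions. The Möbius map $M_j$ satisfies $M_j(0)=v_j$ and $M_j(\infty)=v_{j-1}$.

The region $\operatorname{Im}Z_j>C$ lies in $T_j$, and there $\Phi_j=-iZ_j+O(1)$. The region $\operatorname{Im}Z_j<-C$ lies in $T_{j-1}$. Each tract therefore contains all large points of some sector, and
$$d=|\operatorname{Im}Z_j|+O(1)\ \text{ on }S_j,\qquad \|f'(z)\|\asymp(1+|z|)^{\rho+1}\ \text{ on }\mathbb C\setminus T. \tag{2}$$

We also use the standard description of the Fatou set [Be, DK]. There are no wandering domains or Baker domains. Every attracting or parabolic cycle attracts some $v_j$. The boundary of every rotation domain lies in $P$.

**Proof of Proposition 1.** Bounded orbits and orbits of prepoles avoid $T$ for small $r$. If all $v_j$ are finite, then $f(T)$ is bounded. An escaping orbit then meets $T$ only finitely often, so it avoids $T$ for smaller $r$.

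The hypotheses exclude attracting and parabolic cycles. The set $P$ is the union of a countable set and a possibly empty compact repeller $\Omega$. If $U$ were a rotation domain, its boundary, being perfect, would lie in $\Omega$. Some iterate $F$ preserving $U$ would then satisfy $|F'|\ge8$ near $\partial U$. By Koebe's theorem, $F$ would at least double the distance to $\partial U$ for points of $U$ near $\partial U$. This is impossible on an invariant curve close to $\partial U$. ∎

Until Section 7, $f$ is admissible and $r$ is so small that $P\cap T=\emptyset$. All inverse branches of all iterates are then defined and univalent on each $T_j$.

### Inverse branches

**Lemma 2.** *There is $\delta_0>0$ with the following property. Let $G_i$ be meromorphic on a domain $U$. Suppose that $f^{n_i}\circ G_i$ is defined on $U$ and takes values in a spherical disc of radius $\delta_i\le\delta_0$. If $n_i\to\infty$ or $\delta_i\to0$, then the spherical diameter of $G_i(K)$ tends to $0$ for every compact $K\subset U$.*

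*Proof.* Take disjoint finite unions of cycles $O_1,O_2$, each with at least three points. Choose $\delta_0$ so that no disc of radius $\delta_0$ meets both. Each $G_i$ omits $O_1$ or $O_2$, so the sequence is normal.

If a subsequence had a nonconstant limit, its images would eventually contain a fixed disc $D$. Since $J(f)=\widehat{\mathbb C}$, this disc contains iterated preimages of both $O_1$ and $O_2$. Hence the $n_i$ are bounded along the subsequence. Then $\delta_i\to0$, and some iterate is constant on $D$, which is absurd. ∎

We take $r$ so small that the $D_j$ have spherical radius at most $\delta_0$. Let $\Lambda$ be the set of points whose orbit, as long as it is defined, avoids $T$. It contains every $v_j$.

The next lemma is a Mañé-type theorem, as in [GKS, RvS]. We include a proof because we need uniformity at $\infty$.

**Lemma 3.** *There is $\delta>0$ such that, whenever $z\in\Lambda$ and $f^n(z)$ is defined, the branch of $f^{-n}$ sending $f^n(z)$ to $z$ extends to $B(f^n(z),\delta)$. Moreover, $\|(f^n)'(z)\|\ge ce^{cn}$.*

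*Proof.* Choose $\varepsilon$ with $B(v_j,2\varepsilon)\subset D_j$ for all $j$. By Lemma 2, choose a small $\delta$ such that every inverse branch defined on a disc $B(w,\delta)$ maps $B(w,\delta/2)$ to a set of diameter less than $\varepsilon$. We use induction on $n$, the case $n=0$ being trivial.

Let $w=f^{n+1}(z)$. Let $g$ be the branch of $f^{-n}$ on $B(w,\delta)$ with $g(w)=f(z)$, and let $U$ be its simply connected image. If $U$ contains no asymptotic value, we can pull back once more.

Suppose that $g(w')=v_j$. Since $v_j\in\Lambda$, the inductive hypothesis extends $g$ to $B(w',\delta)$. The geodesic $\gamma$ from $w$ to $w'$ lies in $B(w,\delta/2)\cup B(w',\delta/2)$, so $g(\gamma)\subset D_j$. In particular $f(z)\in D_j$, so $U$ contains only one asymptotic value.

As $z\notin T$, the path $g(\gamma)$ lifts to a path from $z$ to a preimage of $v_j$. Thus the component $U'$ of $f^{-1}(U)$ containing $z$ contains a regular preimage of $v_j$. In the connected covering $U'\setminus f^{-1}(v_j)\to U\setminus\{v_j\}$, a small loop around $v_j$ has a closed lift. This covering therefore has degree one, which completes the induction.

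By Lemma 2, there is $n_0$ with $\|(f^{n_0})'\|\ge2$ on $\Lambda$, wherever it is defined. Together with (2), this gives the last assertion. ∎

After decreasing $\delta$, these branches have images of small diameter. Koebe's distortion theorem then applies to them uniformly in the spherical metric.

### Criteria for full measure

A point $z$ is *radial* if, for some $\delta'>0$ and infinitely many $n$, the disc $B(f^n(z),\delta')$ pulls back univalently to $z$. For an open disc $D$, put $Y_D=\bigcup_{n\ge0}f^{-n}(D)$. This set is open and dense. The following lemma is well known; see [Bo] and [RvS, §3].

**Lemma 4.** *A measurable forward invariant set with a radial density point has full measure. If every $Y_D$ has full measure, then $f$ is recurrent.*

*Proof.* By Lemma 2 and bounded distortion, the density of the set tends to $1$ in a sequence of discs of fixed radius. So the set has full measure in some disc. By the theorems of Montel and Picard, the forward images of this disc omit at most two points.

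If every $Y_D$ has full measure, then almost every orbit is dense. Since $P\ne\widehat{\mathbb C}$, almost every point is then radial. The points that never visit a given set of positive measure form a forward invariant set that is not of full measure. It is therefore null, and so are its preimages. ∎

Fix a large perfect square $t_1\ge2t_0$. A *state* is a pair $\xi=(j,t)$ with $1\le j\le N$ and an integer $t\ge t_1$. Its *cell* is the annulus
$$A_\xi=\{z:\ t\le-\log|\mu_j(z)|<t+1\}.$$
Let $\nu_\xi$ be normalized area on $A_\xi$ in the coordinate $\log\mu_j$. For a measurable set $Y$, put $W_Y(\xi)=\nu_\xi(Y)$. We say that $Y$ is *thick at $j$* if
$$\liminf_{s\to\infty}\frac1s\sum_{t_1\le t<s}W_Y(j,t)>0.$$

Suppose that $f^{-1}(Y)\subset Y$ and that this lower limit is at least $2\eta>0$. Since $e^{-\zeta}$ is periodic, for all large $s$ and all real $y$ we have
$$\operatorname{area}\Big(\Phi_j(Y\cap T_j)\cap\big([\eta s,s]\times[y,y+s]\big)\Big)\ge\eta s^2/2. \tag{3}$$

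**Lemma 5.** *If $f^{-1}(Y)\subset Y$ and $Y$ is thick at every $j$, then $Y$ has full measure.*

*Proof.* Otherwise, let $z$ be a density point of the forward invariant complement of $Y$, and assume that $z$ is not a prepole. By Lemma 4, $z$ is not radial. By Lemma 3, applied with smaller values of $r$, the depths $d(f^n(z))$ are unbounded.

Along a subsequence, write $\Phi_j(f^n(z))=s+iy$ with $s\to\infty$. The corresponding inverse branch of $\Phi_j\circ f^n$ is univalent on the whole half-plane. It thus has uniformly bounded distortion on the rectangle in (3). The images of these rectangles contain $z$, and they shrink to $z$ by Lemma 2. Their areas are comparable to their squared diameters, and a fixed proportion of each lies in $Y$. This contradicts the choice of $z$. ∎

## 3. The Markov chain

### Heights

Fix $j$ and write $v=v_j$. Put
$$\ell_k=\log(1+|f^k(v)|),\qquad L_k=t_1+\max_{0\le i\le k}\log\|(f^i)'(v)\|.$$
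If $f^k(v)=\infty$, put $\ell_k=L_{k+1}=\infty$ and stop the sequence there. Lemma 3 and (2) give
$$L_k=\log\|(f^k)'(v)\|+O(1),\quad L_{k+n}-L_k\ge cn-C,\quad L_{k+1}-L_k=(\rho+1)\ell_k+O(1). \tag{4}$$

We call $[L_k,L_{k+1})$ the $k$-th *tent*, and on it we define
$$h_j(s)=\min\{\rho(s-L_k),\ L_{k+1}-s\}.$$
The function $h_j$ is $\rho$-Lipschitz on $[t_1,\infty)$. On a finite tent it rises linearly from $0$ to its maximum
$$H_k=\rho\ell_k+O(1),$$
and then falls linearly to $0$. The rising part is the first $1/(\rho+1)$ of the tent. On each of the two parts, $h_j$ is uniformly distributed in $[0,H_k]$.

The *height* of a state $\xi=(j,t)$ is $h(\xi)=h_j(t)$. Let $k(\xi)$ be the index of the tent containing $t$. The first state of a tent is called *marked*. Thus the marked values of $t$ are the finite numbers $\lceil L_k\rceil$.

Let $\omega_\tau$ be normalized logarithmic area on $\{e^\tau\le|z|<e^{\tau+1}\}$.

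**Lemma 6.** *Let $t_1$ be large enough. Let $\xi=(j,t)$, $k=k(\xi)$ and $h=h(\xi)$. There is $\tau=t-L_k+O(1)$, with $\tau-t$ depending only on the tent, such that the following hold.*

(i) *For $z\in A_\xi$ and $i\le k$, we have $f^i(z)\in B(f^i(v_j),Ce^{-\tau})$. For $i<k$, we have $d(f^i(z))\le C$.*

(ii) *If $\xi$ is marked, then $W_{Y_D}(\xi)\ge c_D$, where $c_D>0$ does not depend on $\xi$.*

(iii) *The total variation distance between $(f^k)_*\nu_\xi$ and $\omega_\tau$ is at most $C(e^{-\tau}+e^{\tau-\ell_k})$.*

(iv) *If $h$ is large, then for all $s,y\ge0$,*
$$\nu_\xi\{s\le d\circ f^k<s+1\}\le Ce^{-h},\qquad \nu_\xi\{d\circ f^k>e^{h+y}\}\le Ce^{-cy}.$$

*Proof.* Let $w=f^k(v_j)$, and let $M$ be a rotation of the sphere with $M(w)=0$. By Lemma 3 and Koebe's theorem,
$$M\circ f^k\circ\mu_j^{-1}(u)=\lambda u\,(1+O(|\lambda u|)),\qquad|\lambda|\asymp\|(f^k)'(v_j)\|, \tag{5}$$
for $|\lambda u|\le c$, and this map is univalent there. The constants do not depend on $t_1$. Put $\tau=t-\log|\lambda|$, so that $\tau\ge t_1-C$. For large $t_1$, formula (5) holds on $|u|\le10e^{-t}$.

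(i) Pull back from $w$ to $f^i(v_j)$. These branches have bounded derivative by Lemma 3, which gives the first claim. For large $t_1$, it follows that the local inverse of $f$ at $f^i(z)$, $i<k$, extends to $B(f^{i+1}(z),\delta/2)$. This is impossible at a point of large depth.

(ii) Here $\tau=O(1)$. So $f^k$ maps $A_\xi$ with bounded distortion onto a set containing a disc of fixed radius. By compactness, the area of the open dense set $Y_D$ in such discs is bounded below. Now use $f^{-k}(Y_D)\subset Y_D$.

(iii) We may assume $\tau\le\ell_k-C$. For $|u|\asymp e^{-\tau}$ we have $1/M^{-1}(u)=e^{i\theta}u(1+O(e^{\tau-\ell_k}))$. Combine this with (5). In logarithmic coordinates, $1/f^k$ differs from a translation by $O(e^{-\tau}+e^{\tau-\ell_k})$ on a fixed neighbourhood of the cell. Cauchy's estimate gives the same bound for the derivative of the difference, and (iii) follows.

(iv) By (5), $(f^k)_*\nu_\xi$ is supported in $B=B(w,Ce^{-\tau})$ and has density at most $Ce^{2\tau}$ with respect to spherical area. Fix a large constant $C_1$.

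Suppose first that $\tau\le\ell_k+C_1$. Then $h=\rho\tau+O(1)$ and $B\subset\{|z|\ge ce^\tau\}$. By (1) and (2), the part of $\{s\le d<s+1\}$ in $\{R\le|z|\le2R\}$ corresponds, in the coordinates $Z_i$, to boundedly many strips of width $O(1)$ and length $O(R^\rho)$. Its spherical area is therefore $O(R^{-2-\rho})$. Summing over dyadic $R\ge ce^\tau$ gives the first bound. The second follows from $d(z)\le C|z|^\rho$.

Suppose now that $\tau>\ell_k+C_1$. Then $h=(\rho+1)\ell_k-\tau+O(1)$, the point $w$ is large, and $B$ lies in one sector $S_i$. The measure $(Z_i\circ f^k)_*\nu_\xi$ has density $O(e^{-2h})$ and is supported in a disc of radius $O(e^h)$ about $Z_i(w)$. Since $w\notin T$, we have $\operatorname{Im}Z_i(w)=O(1)$. Both bounds follow from (2). ∎

### Transition probabilities

A *block* of index $j$ is a set of states $b=\{(j,t):n^2\le t<(n+1)^2\}$. We put $x(b)=\log n^2$, so that $|b|\asymp e^{x(b)/2}$. For a function $F$ on states, $\overline F(b)$ denotes its mean over $b$.

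For states $\xi$ and $\xi'=(j',t')$, with $k=k(\xi)$, put
$$E(\xi,\xi')=\{z\in A_\xi:\ f^k(z)\in T_{j'},\ t'\le d(f^k(z))<t'+1\}.$$
For fixed $\xi$ these sets are disjoint, and $f^{k+1}$ maps $E(\xi,\xi')$ into $A_{\xi'}$.

**Proposition 7.** *There is $h_0$ such that, for every state $\xi$ with $h=h(\xi)\ge h_0$, there are numbers $q(\xi,\xi')\ge0$ with the following properties.*

* (Q1) $(f^{k+1})_*\big(\nu_\xi|_{E(\xi,\xi')}\big)\ge q(\xi,\xi')\,\nu_{\xi'}$.
* (Q2) *$q(\xi,\cdot)$ is constant on each block.*
* (Q3) $1-Ce^{-h/4}\le\sum_{\xi'}q(\xi,\xi')\le1$.
* (Q4) *$q(\xi,\xi')\le Ce^{-h}$, and the blocks with $|x(b)-h|>y$ have total mass at most $Ce^{-cy}$.*

*Proof.* Let $\xi=(j,t)$, and let $g$ be any branch of $f^{-k}$ on a tract $T_{j'}$. The function $\mu_j\circ g$ omits $0$ and $\infty$. For finite $v_j$ this holds because $f^k(v_j)\notin T$. For $v_j=\infty$ it holds because $k=0$ and $0\notin T$. Hence
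$$G=-\log(\mu_j\circ g\circ\Phi_{j'}^{-1})$$
is holomorphic on $\operatorname{Re}\zeta>t_0$ and injective modulo $2\pi i$. As in Eremenko and Lyubich [EL], Koebe's one-quarter theorem gives $|G'(\zeta)|\le4\pi/(\operatorname{Re}\zeta-t_0)$.

Consider a rectangle $Q=[n^2,(n+1)^2)\times[2\pi m,2\pi(m+1))$ with $n^2\ge t_1$ and $m\in\mathbb Z$. It has diameter $O(n)$ and lies at distance at least $n^2/2$ from the boundary of the half-plane. Therefore
$$\operatorname{diam}G(Q)\le C/n,\qquad \sup_Q|G'|\le(1+C/n)\inf_Q|G'|. \tag{6}$$

Call $g(\Phi_{j'}^{-1}(Q))$ a *tile* of type $(j',n)$. Distinct tiles are disjoint, and together they cover $\{d\circ f^k\ge t_1\}$. For $n^2\le t'<(n+1)^2$, define
$$q(\xi,(j',t'))=\sum\inf_Q|G'|^2,$$
where the sum is over the tiles of type $(j',n)$ contained in $A_\xi$. Property (Q2) is clear, and (Q1) is the change of variables formula.

By (Q1), $q(\xi,\xi')\le\nu_\xi(E(\xi,\xi'))$. This gives the upper bound in (Q3), and with Lemma 6(iv) it gives (Q4).

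It remains to bound the lost mass. The points with $d\circ f^k<e^{h/2}$ have mass $O(e^{-h/2})$ by Lemma 6(iv). All other points lie in tiles with $n\ge e^{h/4}-1$. By (6), those of these tiles that are not contained in $A_\xi$ carry mass $O(e^{-h/4})$. Replacing $|G'|^2$ by its infimum on the others loses $O(e^{-h/4})$. ∎

Put $q(\xi,\cdot)=0$ if $h(\xi)<h_0$, and write $qF(\xi)=\sum_{\xi'}q(\xi,\xi')F(\xi')$. By (Q1),
$$W_Y\ge qW_Y\qquad\text{whenever }f^{-1}(Y)\subset Y. \tag{7}$$

Let $\xi_n=(j_n,t^{(n)})$ be the Markov chain with transition probabilities $q$. At each step it is killed with the missing probability.

A point $z_0\in A_{\xi_0}$ has an *itinerary*, defined for as long as possible by the rule
$$z_n\in E(\xi_n,\xi_{n+1}),\qquad z_{n+1}=f^{k(\xi_n)+1}(z_n).$$

**Lemma 8.** *If a Borel set of infinite paths has positive probability for the chain started at $\xi_0$, then the points of $A_{\xi_0}$ with itinerary in that set have positive measure.*

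*Proof.* By (Q1) and induction, the points whose itinerary begins with $\xi_0,\dots,\xi_n$ have $\nu_{\xi_0}$-measure at least $\prod_{i<n}q(\xi_i,\xi_{i+1})$. Sum over all continuations of length $m$ and let $m\to\infty$. This shows that, on infinite paths, the law of the itinerary dominates the law of the chain on every cylinder. The domination passes to open sets, and by outer regularity to Borel sets. ∎

## 4. Proof of Theorem A

Let $v=v_1$. Fix a disc $D$, and put $Y=Y_D$ and $W=W_Y$. By Lemmas 4 and 5, it suffices to show that $Y$ is thick at every $j$.

For $j=1$, the hypothesis and (4) give $L_n=O(n)$ and $L_{k+n}-L_k\ge cn-C$. The marked states thus have positive lower density. By Lemma 6(ii), $Y$ is thick at $1$.

Let $\tau$ be large, and put $s=ae^{\rho\tau}/2$. By (1), $\Phi_1^{-1}$ maps the rectangle $[\eta s,s]\times[-4s,-3s]$ into $\{e^\tau<|z|<e^{\tau+1}\}$, with derivative comparable to $e^\tau/s$. So (3) gives $\omega_\tau(Y)\ge c$ for all large $\tau$.

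Now let $j$ be arbitrary. By Lemma 6(ii) and (iii), there are constants $c_2,C_2>0$ such that $W(j,t)\ge c_2$ if $(j,t)$ is marked, and also if
$$L_k+C_2\le t\le L_k+\ell_k-C_2.$$
These states make up a proportion, bounded below, of every initial segment of the states of every tent. For segments of bounded length, the marked first state suffices. For long segments, use $L_{k+1}-L_k=(\rho+1)\ell_k+O(1)$. The case of an infinite tent, where $\ell_k=\infty$, is included. Hence $Y$ is thick at $j$. ∎

## 5. Proof of Theorem B

We regard functions of the height also as functions on states.

### Part (a)

The hypothesis gives $H_k\le e\log k+C$ for $k\ge1$. By (4), a tent meeting a block $b$, with $x=x(b)$, has $\log k\le x+C$. Its maximum is therefore at most $ex+C$, and its length is $O(x)$.

**An unbounded supersolution.** Let
$$V(h)=\log(1+h)+1-(1+h)^{-1/2}.$$
This function is nonnegative and increasing. The tents cut by the ends of $b$ occupy a proportion $O(xe^{-x/2})$ of it. On each of the other tents, $h_j$ is uniformly distributed, and $h_j(\lfloor s\rfloor)\le h_j(s)+\rho$. Hence
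$$\overline V(b)\le\int_0^1V\big(u(ex+C)+\rho\big)\,du+O(1/x)=\log x+1-\frac2{\sqrt{ex}}+O\Big(\frac{\log x}x\Big).$$
Here we used $\int_0^1\log(eu)\,du=0$.

Let $h=h(\xi)$ be large. By (Q4), the blocks with $|x(b)-h|>h^{1/4}$ contribute $O(1/h)$ to $qV(\xi)$. Since $2/\sqrt e>6/5$, we obtain
$$qV(\xi)\le\log h+1-\frac2{\sqrt{eh}}+O(h^{-3/4})\le V(h)-\tfrac15h^{-1/2}. \tag{8}$$

**A bounded subsolution.** Let $h_*$ be large, and put $K=6h_*+10$. Define $\varphi=K$ on marked states, $\varphi=0$ on the other states of height less than $h_*$, and $\varphi=1$ elsewhere.

Every state of height less than $h_*$ is within $h_*+1$ of a marked state. A block with $m\ge1$ marked states therefore has at most $(2h_*+3)(m+2)\le(K-1)m$ states of height less than $h_*$. For large $x(b)$ we have $m\ge c|b|/x(b)$, and so
$$\overline\varphi(b)\ge1+m/|b|\ge1+c/x(b). \tag{9}$$
Neither $c$ nor the required size of $x(b)$ depends on $h_*$. By (Q3) and (Q4), we can fix $h_*$ so large that, whenever $h=h(\xi)\ge h_*$, inequality (8) holds and
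$$q\varphi(\xi)\ge(1-Ce^{-ch})(1+c/h)\ge1=\varphi(\xi).$$

**Comparison.** Let $W=W_{Y_D}$. For $\varepsilon>0$, put
$$F=W-(c_D/K)\varphi+\varepsilon V.$$
This function is bounded below. By Lemma 6(ii), $F\ge0$ at heights less than $h_*$. Also $F\ge0$ at heights above some $h_\varepsilon$. At the remaining states, (7), (8) and $q\varphi\ge\varphi$ give $F\ge qF+\sigma$, where $\sigma=\varepsilon h_\varepsilon^{-1/2}/5>0$.

If $\inf F=-m<0$, then $qF\ge-m$. It follows that $F\ge\min(0,-m+\sigma)$ everywhere, a contradiction. So $F\ge0$, and letting $\varepsilon\to0$ gives $W\ge(c_D/K)\varphi$. By (9), $Y_D$ is thick at every $j$. Lemmas 4 and 5 complete the proof. ∎

### Part (b)

Put $\kappa=\rho\alpha>e$, and fix $\kappa'\in(e,\kappa)$. Since $\log\kappa'>1$, there is $\gamma\in(0,1)$ with
$$\theta=(\kappa')^{-\gamma}/(1-\gamma)<1.$$
Let $\psi(h)=(1+h)^{-\gamma}$. We claim that
$$q\psi(\xi)\le(\theta+o(1))\,h^{-\gamma}\qquad\text{as }h=h(\xi)\to\infty. \tag{10}$$

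By (Q4), we need only consider blocks with $|x(b)-h|\le h/10$. They have length at least $e^{0.45h}$ and lie in $[0,4e^{1.1h}]$. Call a tent *regular* if $H_k\ge\kappa'h$ and its length is at most $e^{h/4}$.

For a non-prepole, $H_k\ge\kappa\log k-C$, and a prepole has finitely many tents. So $O(e^{h\kappa'/\kappa})$ tents have $H_k<\kappa'h$. Moreover, $O(e^{0.85h})$ tents of length greater than $e^{h/4}$ meet the blocks under consideration. Each tent has $O(h)$ states of height less than $\kappa'h$. By the bound $q\le Ce^{-h}$, all such states in irregular tents together have mass $O(e^{-ch})$. At that cost, we may replace $\psi$ by $0$ on them.

On the remaining states of irregular tents, $\psi\le(\kappa'h)^{-\gamma}\le\theta h^{-\gamma}$. On a regular tent, the mean of $\psi$ is at most
$$H_k^{-\gamma}/(1-\gamma)+O(1/H_k)\le\theta h^{-\gamma}+O(1/h).$$
Regular tents cut by the ends of a block occupy a proportion $O(e^{-h/5})$ of it. Thus the modified $\psi$ has mean at most $\theta h^{-\gamma}+O(1/h)$ on each block considered. Now (Q2) gives (10).

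Give $\psi$ the value $1$ when the chain is killed. By (10) and (Q3), there are $\theta'<1$ and $h_*$ such that
$$\mathbb E[\psi(\xi_{n+1})\mid\xi_n]\le\theta'\psi(\xi_n)\qquad\text{when }h(\xi_n)\ge h_*.$$
Stop the chain when it is killed or its height falls below $h_*$. By the supermartingale inequality, the probability of ever stopping is at most $\psi(\xi_0)/\psi(h_*)$. Heights are unbounded, so this is less than $1$ for a suitable $\xi_0$. Also,
$$\mathbb E[\psi(\xi_n);\ \text{not stopped by time }n]\le(\theta')^n.$$
Hence $h(\xi_n)\to\infty$ on almost every path that never stops.

By Lemma 8 and Lemma 6(i), where $\tau\ge h/\rho-C$, the set $X$ of points whose orbit tends to $P$ has positive measure. Its complement is forward invariant and consists of radial points. By Lemma 4, this complement is null. Since $P\ne\widehat{\mathbb C}$, the map is not recurrent. ∎

## 6. Proof of Theorem C

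### Part (a)

By Theorem B(a), we may assume $\kappa=\rho\alpha>e$. Let $Y=f^{-1}(Y)$ and $W=W_Y$. We show that $\overline W(b)$ has a limit as $x(b)\to\infty$. Then $Y$ or its complement is thick at every $j$, and Lemma 5 gives ergodicity.

For large $x$, let $m^+(x)$ and $m^-(x)$ be the maximum and minimum of $\overline W(b)$ over all blocks, of all indices, with $|x(b)-x|\le\sqrt x$. For the remaining $x\ge0$, put $m^+=1$ and $m^-=0$.

Apply (7) to $Y$ and to its complement. With (Q3), this gives $|W-qW|\le Ce^{-h/4}$. By (Q2)–(Q4), it follows that
$$m^-(y)-Ce^{-c\sqrt y}\le W(\xi)\le m^+(y)+Ce^{-c\sqrt y}\qquad\text{if }y\ge0,\ |y-h(\xi)|\le\rho. \tag{11}$$
Define the averaging operator
$$\mathcal Am(x)=\int_0^1m(\kappa xu)\,du.$$

Let $b$ be a block with $|x(b)-x|\le\sqrt x$. Since $L_k\asymp k\log k$, every tent meeting $b$ has $\ell_k=\alpha x+O(\sqrt x)$ and $H_k=\kappa x+O(\sqrt x)$. We have two estimates for such a tent.

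* By (11), the mean of $W$ over the rising part lies between $\mathcal Am^-(x)-Cx^{-1/2}$ and $\mathcal Am^+(x)+Cx^{-1/2}$. So does its mean over the falling part.
* By Lemma 6(iii), whose errors sum to $O(1)$ over the rising part, the mean over the rising part equals $p(x)+O(x^{-1/2})$. Here $p(x)$ is the proportion of $Y$ in $\{1<|z|<e^{\alpha x}\}$ for logarithmic area. It does not depend on the tent or on $j$.

Tents cut by the ends of $b$ occupy a proportion $O(1/x)$ of it. Choose $\gamma\in(0,1/2]$ with $\theta=\kappa^{-\gamma}/(1-\gamma)<1$, and put $\Delta=m^+-m^-$. The falling part is a fraction $\rho/(\rho+1)$ of each tent. After enlarging $C$, we therefore have, for all $x>0$,
$$\Delta\le\frac\rho{\rho+1}\mathcal A\Delta+Cx^{-\gamma},\qquad|m^+-\mathcal Am^+|\le\mathcal A\Delta+Cx^{-\gamma}.$$

Since $\mathcal A(x^{-\gamma})=\theta x^{-\gamma}$ and $\Delta\le1$, iterating the first inequality gives $\Delta\le Cx^{-\gamma}$. The second then gives $|\mathcal A^{n+1}m^+-\mathcal A^nm^+|\le C\theta^nx^{-\gamma}$. So $m_\infty=\lim\mathcal A^nm^+$ exists, and $|m^\pm-m_\infty|\le Cx^{-\gamma}$.

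Finally,
$$\mathcal A^nm^+(x)=\int_0^\infty m^+(\kappa^nxe^{-s})\,\frac{s^{n-1}e^{-s}}{(n-1)!}\,ds.$$
The density in this integral is unimodal, with maximum $O(n^{-1/2})$. Hence
$$|\mathcal A^nm^+(x)-\mathcal A^nm^+(x')|\le Cn^{-1/2}|\log(x/x')|.$$
Thus $m_\infty$ is constant, and $\overline W(b)$ converges to it. ∎

### Parts (b) and (c)

Start the chain with the uniform distribution on a block $b_0$. By (Q2), the blocks $b_n\ni\xi_n$ form a Markov chain, and $\xi_n$ is uniform on $b_n$ given $b_0,\dots,b_n$. Put $y_n=\log x(b_n)$.

Consider one step from a block of index $j$ with $y_n=y$ large. Suppose that $\log|f^k(v_j)|\asymp(\log k)^\beta$ with $\beta\ge1$. Then $L_k\asymp k(\log k)^\beta$, so the tents meeting the block have $H_k\asymp e^{\beta y}$. The states of height less than $\exp(\beta y-y^{1/4})$ make up a proportion $O(\exp(-y^{1/4}))$ of the block. By (Q3) and (Q4), with probability $1-O(\exp(-y^{1/4}))$ the chain survives the step and
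$$y_{n+1}=\beta y+O(y^{1/4}). \tag{12}$$
If instead $v_j$ is a prepole, then $h_j(t)=\rho t+O(1)$. With the same bound on the probability, the chain survives and
$$y_{n+1}=e^y+O(1). \tag{13}$$

In each case we find an increasing unbounded function $\Psi$, Lipschitz near $\infty$, with the following property.

> $(*)$ For every $\varepsilon>0$ and all sufficiently large $y_0$, with positive probability the chain lives forever, $y_n\to\infty$, and every $\Psi(y_n)$ is within $\varepsilon$ of $\Psi(y_0)$ modulo $1$.

**Case (b).** Take $\Psi(y)=\log y/\log\beta$. As long as (12) holds, $y_n$ grows geometrically and
$$\Psi(y_{n+1})=\Psi(y_n)+1+O(y_n^{-3/4}).$$
The sum of these errors and the sum of the failure probabilities both tend to $0$ as $y_0\to\infty$. This proves $(*)$.

**Case (c).** Define $\Psi(y)=y$ on $[0,1]$ and $\Psi(e^y)=\Psi(y)+1$ for $y\ge0$. This function is increasing and $1$-Lipschitz. Since $\Psi(y)=\Psi(\log\log y)+2$ for large $y$, we have
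$$\Psi(2y)-\Psi(y/2)=O(1/\log y).$$

Let $v_1$ be a prepole. From a block of non-prepole index with $y$ large, the next block has index $1$ with probability at least some $c>0$. Indeed, a fixed proportion of its states lie in the middle third of a rising part. For these states $\nu_\xi(f^{-k}(T_1))\ge c$ by Lemma 6(iii), because $T_1$ contains a sector. By (Q1) and (Q3), passing from $\nu_\xi$ to $q$ loses only $o(1)$.

Now start from $y_n=y$ and use (12) with $\beta=1$. Except with probability
$$O\big(\sqrt y\,e^{-(y/2)^{1/4}}+(1-c)^{\sqrt y}\big)=O(1/y),$$
the chain reaches a block of prepole index within $\sqrt y$ steps, all values until then are $y+O(y^{3/4})$, and the next step satisfies (13). The resulting value $y'$ lies in $[e^{y/2},e^{2y}]$. Throughout this stage, $\Psi$ stays within $O(1/\log y)$ of $\Psi(y)$ modulo $1$.

Repeat the argument from $y'$. The sums of the errors and of the failure probabilities again tend to $0$ as $y_0\to\infty$. This proves $(*)$.

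**Conclusion.** For a non-prepole $z$, let $\Theta(z)\subset\mathbb R/\mathbb Z$ be the set of limits of $\Psi(\log\log d(f^n(z)))$ along subsequences on which the depth tends to $\infty$. Clearly $\Theta(f(z))=\Theta(z)$. So for each closed arc $I$, the Borel set
$$Y_I=\{z:\ \emptyset\ne\Theta(z)\subset I\}$$
is invariant.

If $z$ has an infinite itinerary, then by Lemma 6(i) the large depths along its orbit are the numbers $t^{(n)}$, up to an error less than $1$. The possible values of $\Psi(y_0)$ tend to $\infty$ with gaps tending to $0$, so they accumulate everywhere modulo $1$. By $(*)$ and Lemma 8, $Y_I$ has positive measure for every nondegenerate arc $I$. Disjoint arcs give disjoint sets, so $f$ is not ergodic. ∎

## 7. Proof of Theorem D

Let $f_0$ be a Nevanlinna function whose asymptotic values are finite. By (1), every large annulus $\{R\le|z|\le2R\}$ contains a pole. Let $f$ range over a compact family of maps $af_0+b$ with $a\ne0$. These maps all have the same poles.

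For each pole $p$, there is a branch $g_p$ of $f^{-1}$ with $g_p(\infty)=p$. It is defined on a neighbourhood of $\infty$ that does not depend on $p$ or $f$. The residues are bounded, by (2). By Koebe's theorem there is a large $R_*$ such that
$$|g_p(w)-p|\le1,\qquad|g_p'(w)|\le\tfrac12\qquad\text{for }|w|\ge R_*-3. \tag{14}$$

Let $p_0,p_1,\dots$ be poles with $|p_k|\ge R_*$ for $k\ge1$. By (14), the limit
$$\zeta(f)=\lim_{k\to\infty}g_{p_0}\circ\dots\circ g_{p_{k-1}}(p_k)$$
exists, depends continuously on $f$, and satisfies $|f^k(\zeta(f))-p_k|\le1$ for all $k\ge0$. We may choose $|p_k|\asymp R_k$. A finite sequence of poles gives a prepole $\zeta(f)$ in the same way.

**Symmetric examples.** Let $f_0(z)=z+O(z^3)$ have Schwarzian derivative $2z^{N-2}$. For $N=2$ this is $\tan z$. By uniqueness, $f_0(\omega z)=\omega f_0(z)$ for $\omega=e^{2\pi i/N}$. The asymptotic values are therefore $\omega^ju$ for some $u$. Adjacent ones differ by (1), so $u\ne0,\infty$.

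Take a pole with $|p_0|>2$, and let $f_v=(v/u)f_0$ for $|v-p_0|\le1$. Brouwer's theorem gives $v$ with $v=\zeta(f_v)$. By symmetry, all asymptotic values $\omega^jv$ of $f_v$ have the prescribed rate.

**Independent rates.** The map
$$f=\frac{v_1+v_2}2+\frac{v_1-v_2}{2i}\tan z,\qquad|v_1-\pi/2|\le1,\quad|v_2+\pi/2|\le1,$$
has asymptotic values $v_1$ and $v_2$. Choose two sequences of poles, finite or infinite, starting at $\pi/2$ and $-\pi/2$. Let $\zeta_1(f)$ and $\zeta_2(f)$ be the corresponding points. Brouwer's theorem solves $(v_1,v_2)=(\zeta_1(f),\zeta_2(f))$.

**Admissibility.** Let $\Delta_*=\{|w|\ge R_*-1\}\cup\{\infty\}$. In both constructions,
$$P\setminus\{\infty\}\subset f^{-1}(\Delta_*)=\bigcup_pg_p(\Delta_*).$$
This set avoids the tracts. On it $|f'|\ge2$, so there are no attracting or parabolic cycles.

The compact sets $g_p(\Delta_*)$ are pairwise disjoint, form a locally finite family, and have diameter at most $2$. A nondegenerate continuum in $P$ would lie in one of them, and so would each of its forward images. By (14), the diameters of these images would at least double at each step, which is impossible. Hence there are no rotation domains, and $J(f)=\widehat{\mathbb C}$. ∎

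## References

[Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[Bo] H. Bock, *On the dynamics of entire functions on the Julia set*, Results Math. 30 (1996), 16–20.

[CJK1] T. Chen, Y. Jiang, L. Keen, *Ergodicity in some families of Nevanlinna functions*, Fund. Math. 265 (2024), 179–195; arXiv:2309.16927.

[CJK2] T. Chen, Y. Jiang, L. Keen, *Meromorphic functions whose action on their Julia sets is non-ergodic*, arXiv:2409.12127.

[CHW] W. Cui, J. Huang, J. Wang, *Dynamical (non-)recurrence of escaping exponential maps*, arXiv:2609.03610.

[CW] W. Cui, J. Wang, *Ergodic exponential maps with escaping singular behaviours*, arXiv:2308.10565.

[DK] R. Devaney, L. Keen, *Dynamics of meromorphic maps: maps with polynomial Schwarzian derivative*, Ann. Sci. École Norm. Sup. 22 (1989), 55–79.

[EL] A. Eremenko, M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992), 989–1020.

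[GKS] J. Graczyk, J. Kotus, G. Świątek, *Non-recurrent meromorphic functions*, Fund. Math. 182 (2004), 269–281.

[He] J.-M. Hemke, *Recurrence of entire transcendental functions with simple post-singular sets*, Fund. Math. 187 (2005), 255–289; and *Measurable dynamics of meromorphic maps*, dissertation, Kiel, 2005.

[Hi] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley, 1976.

[KK] L. Keen, J. Kotus, *Ergodicity of some classes of meromorphic functions*, Ann. Acad. Sci. Fenn. Math. 24 (1999), 133–145.

[Ly] M. Lyubich, *The measurable dynamics of the exponential*, Sibirsk. Mat. Zh. 28 (1987), no. 5, 111–127.

[RvS] L. Rempe, S. van Strien, *Absence of line fields and Mañé's theorem for nonrecurrent transcendental functions*, Trans. Amer. Math. Soc. 363 (2011), 203–228.

[Sk] B. Skorulski, *Non-ergodic maps in the tangent family*, Indag. Math. 14 (2003), 103–118.
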